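\documentclass[10pt,aps,prd,onecolumn,amsmath,amssymb,nofootinbib,eqsecnum]{revtex4-2}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\dd}{{\rm d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\HH}{{\cal H}}
\newcommand{\EE}{{\cal E}}

\begin{document}

\title{Dynamical Excision of Cauchy Horizons in Nonlinear Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Static black holes in causal nonlinear electrodynamics have no Cauchy horizon when their mass exceeds the self-energy of their charge. We prove that this excision survives nonlinear spherically symmetric evolution. If a black hole absorbing a charged, possibly massive, scalar field settles down above this threshold, at any rate, then a spacelike singularity extends all the way to timelike infinity. For weakly charged black holes the same conclusion follows from conditions on the initial data alone. For a neutral massless field we determine the whole future of two-ended data of arbitrary amplitude above the threshold: it has the causal structure of Schwarzschild and no $C^2$ extension. Born--Infeld electrodynamics shows that the threshold is sharp.
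\end{abstract}

\maketitle

\section{Introduction}

General Relativity is meant to predict the future from initial data, and inside a charged black hole it fails to do so. An observer falling into the Reissner--Nordstr\"om geometry reaches, in finite proper time, a {\em Cauchy horizon} beyond which the data no longer determine the spacetime.

Perturbations damage this horizon through mass inflation~\cite{PI}, but in Maxwell theory they do not remove it. With a spherically symmetric neutral scalar field, a black hole that settles to a subextremal state of nonzero charge keeps a null boundary emanating from timelike infinity $i^+$, across which the metric extends continuously~\cite{Daf05,DR}. The null boundary is also present for charged scalar fields that decay suitably along the event horizon~\cite{VdM}. Small neutral perturbations of the two-ended solution have no spacelike singularity at all~\cite{Daf14}, and $C^2$ extensions can be excluded only for generic data~\cite{LO}. By contrast, uncharged scalar field black holes have a spacelike singularity that reaches $i^+$~\cite{Chr91}.

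{\em Nonlinear electrodynamics (NLE)} offers a way out. Hale, Hennigar and Kubiz\v{n}\'ak~\cite{HHK} showed that in a causal NLE with finite point charge self-energy, a static black hole whose mass exceeds that self-energy has one horizon and a spacelike singularity. This generalized a known property of Born--Infeld black holes~\cite{deO}. Russo and Townsend~\cite{RT26} extended the analysis to dyons and to theories with finite self-energy but unbounded electric field, and classified the phase diagrams; further models appear in~\cite{FGV}. Inner horizons have also been excluded for static NLE black holes with charged scalar hair~\cite{ALY}, and energy conditions limit the number of inner Killing horizons of stationary black holes~\cite{YLYL}.

These NLE results count Killing horizons of time-independent solutions, which does not settle the question of predictability. A Cauchy horizon lies at infinite advanced time, where continuous dependence on initial data gives no information. Charged matter adds a second difficulty, since it changes the charge, and hence the self-energy, inside the black hole. To our knowledge, it has not been shown that the excision survives any backreacting wave.

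Here we prove that it does, in spherical symmetry and for every causal NLE with finite self-energy. Our main result is that the static criterion of~\cite{HHK}, imposed on the event horizon at late times, excludes a Cauchy horizon at $i^+$ in the presence of a charged scalar field. No decay rate is needed, and a small amount of hair may persist forever. We then remove all assumptions about the event horizon in two cases: weakly charged black holes with a charged scalar, and data of arbitrary amplitude with a neutral massless scalar. In the second case we obtain strong cosmic censorship in its $C^2$ form with no genericity assumption. The result of~\cite{HHK} is the special case in which the scalar field vanishes.

We illustrate the criterion with Born--Infeld theory~\cite{BI}, where it reduces to an explicit bound on the charge in terms of the initial geometry. The proofs are given in two appendices.

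\section{Single Horizon Dynamical Black Holes}

We couple an NLE with Lagrangian ${\cal L}$ to gravity and to a complex scalar field $\psi$ of charge $e$,
\be
I=\frac{1}{16\pi}\int\dd^4x\sqrt{-g}\,\Bigl(R+4{\cal L}-2|D\psi|^2-2V(|\psi|^2)\Bigr)\,,\qquad D=\nabla-ieA\,.
\ee
The potential is any polynomial with $V(0)=0$ and $V(|\psi|^2)\geq0$, for example a mass term. We consider smooth spherically symmetric solutions,
\be
\dd s^2=-N(u,v)\,\dd u\,\dd v+r^2(u,v)\,\dd\Omega^2\,,\qquad f\equiv 1-\frac{2m}{r}\equiv-\frac{4r_ur_v}{N}\,,
\ee
where subscripts $u,v$ on $r$ denote derivatives and $m$ is the Misner--Sharp mass. Both null coordinates increase to the future, and we call the rays of constant $u$ outgoing. A sphere is trapped if $r_u,r_v<0$, anti-trapped if $r_u,r_v>0$, and marginally trapped if $r_u<0=r_v$. The spacetime is always the maximal globally hyperbolic future development of its data.

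Let $Q(u,v)$ be the electric charge enclosed by a sphere. The NLE enters only through its energy density $H(\xi)/4\pi$, where $\xi=Q/r^2$ is the displacement field, $H=\xi E-{\cal L}$, and $E=H'(\xi)$ is the electric field. We take $H$ smooth and even, with the Maxwell limit $H=\xi^2/2+O(\xi^4)$. The only consequence of causality that we use is that $H$ is {\em convex}~\cite{RT26}. Define
\be
h(r,Q)=r^2H(Q/r^2)\,,\qquad W(r,Q)=\int_0^rh(s,Q)\,\dd s\,,\qquad U_0(Q)=W(\infty,Q)\,.
\ee
Here $U_0$ is the self-energy of a point charge, which we assume finite, and $W$ is the part of it stored inside radius $r$. Convexity gives $\partial h/\partial r=2r(H-\xi H')\leq0$. Hence $W$ is concave in $r$ and
\be\label{eq:conc}
0\leq rh\leq W\leq U_0\,.
\ee

The field equations that we need are
\begin{align}
\partial_v(r_v/N)&=-r|D_v\psi|^2/N\,,\label{eq:ray}\\
r_{uv}&=-\frac{NK}{2r^2}\,,\qquad K\equiv m-rh-\tfrac12r^3V\,,\label{eq:ruv}\\
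\partial_vm&=\bigl(h+\tfrac12r^2V\bigr)r_v-2r^2r_u|D_v\psi|^2/N\,,\label{eq:m}\\
\partial_vQ&=\pm er^2\,{\rm Im}(\bar\psi D_v\psi)\,,\label{eq:Q}\\
D_v(rD_u\psi)&=-r_uD_v\psi-\tfrac14Nr\,(V'\pm ieE)\psi\,,\label{eq:psi}
\end{align}
together with their images under $u\leftrightarrow v$. The signs marked $\pm$ depend on orientation and will play no role.

The central quantity is the {\em bare mass}
\be
\mu\equiv m-W(r,Q)\,.
\ee
On a static solution of mass $M$ it is the constant $M-U_0$, so the Schwarzschild-like (S) branch of~\cite{HHK} is $\mu>0$. It is the analogue of the renormalized mass of Maxwell theory~\cite{PI,Daf05}, but with the field energy counted from $r=0$. This is possible only for finite self-energy, and by \eqref{eq:conc} it gives
\be\label{eq:key}
K\geq\mu-\tfrac12r^3V\,.
\ee
Where $K>0$, Eq.~\eqref{eq:ruv} says that $r_v$ strictly decreases along ingoing rays. A ray that has entered the trapped region then cannot leave it, so there is no inner trapping horizon. Moreover, $K/r^2$ acts as a local surface gravity, and $K>0$ means that outgoing radiation is redshifted. In the Reissner--Nordstr\"om solution $K=M-Q^2/r$ turns negative before the Cauchy horizon is reached. Our task is to show that in NLE backreaction cannot change the sign of $K$.

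By a {\em spacelike singularity} we mean a curve in the future boundary of the Penrose diagram on which $r\to0$ and the Kretschmann scalar diverges, and no two points of which are causally related. Our main result, proved in Appendix~\ref{app:int}, is the following.

\medskip\noindent
{\bf Result 1.} {\em Given $\mu_0,\bar r>0$, there is an $\epsilon>0$ with the following property. Let $\HH=\{u=0\}$ be a future complete outgoing null cone on which, at all late times,
\be\label{eq:hyp}
r\leq\bar r\,,\qquad\mu\geq\mu_0\,,\qquad|\psi|\leq\epsilon\,.
\ee
Then there is a strip $0\leq u<u_1$, $v\geq v_1$ in which $K\geq\mu_0/4$ and every outgoing ray with $u>0$ ends at finite $v$. The endpoints form a spacelike singularity that extends to $i^+=(0,\infty)$. If $e=0$ and $V=0$, the condition on $\psi$ can be dropped.}
\medskip

In particular, suppose that $\psi\to0$ along the event horizon, however slowly, and that the final mass and charge obey $M>U_0(Q)$. Then no Cauchy horizon, regular or singular, emanates from $i^+$. Nothing beyond smoothness is assumed about the data inside the black hole.

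The hypotheses \eqref{eq:hyp} refer to the infinite future. For weakly charged black holes we can derive them from initial data, for any $e$ and $V$ (Appendix~\ref{app:glob}).

\medskip\noindent
{\bf Result 2.} {\em Given $r_T,B>0$, there is a $\delta>0$ with the following property. Take data with $r_u<0$ on an ingoing and an outgoing null cone that meet at a radius of at least $2r_T$. Suppose that the ingoing cone passes through an outermost marginally trapped sphere of radius $r_T$, outside which $|rD_u\psi/r_u|\leq B$. Suppose that $r\to\infty$ and $\psi\to0$ along the outgoing cone, and that its Bondi mass $M_B=\lim m$ satisfies
\be\label{eq:weak}
M_B\leq \tfrac12r_T+\delta\,.
\ee
Then the spacetime has an event horizon to which Result 1 applies.}
\medskip

For a static black hole, $M-r_+/2$ is the field energy outside the horizon, which vanishes as $Q\to0$ at fixed $M$.\footnote{Weak charge is always meant relative to the mass. In some theories, sufficiently light black holes have a Cauchy horizon however small their charge~\cite{RT26}.} Result 2 therefore covers all sufficiently weakly charged static black holes and their small charged perturbations. It also covers black holes formed by the collapse of a thin charged pulse from data with a regular centre and no trapped spheres, as we show in Appendix~\ref{app:pulse}.

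When the scalar is neutral and massless, $Q$ is constant and \eqref{eq:m} becomes
\be\label{eq:mono}
\partial_v\mu=-2r^2r_u|\partial_v\psi|^2/N\,,\qquad\partial_u\mu=-2r^2r_v|\partial_u\psi|^2/N\,.
\ee
In the trapped region $\mu$ can only grow. The effect that drives mass inflation in Maxwell theory thus pushes the solution deeper into the S-branch, and we can control the whole spacetime with no smallness assumption. We call data on $\Sigma=\{u+v=0\}\cong\mathbb{R}\times S^2$ asymptotically flat if $m$ is bounded and $(r_u,r_v)\to\pm(-\frac12,\frac12)$ as $v\to\pm\infty$.

\medskip\noindent
{\bf Result 3.} {\em Let $e=0$ and $V=0$. Take any two-ended asymptotically flat data with no anti-trapped spheres and with $\inf_\Sigma\mu>0$. The future development consists of two exterior regions and a black hole, which is bounded by two complete event horizons and by one spacelike singularity joining the two points $i^+$. Every timelike geodesic is either future complete or ends on this singularity. In particular, the spacetime has no future $C^2$ extension.}
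\medskip

For $e=0$, the proofs of Results 1 and 3 use only that $h(r)$ is nonnegative, nonincreasing and integrable. The first two properties follow from the weak and strong energy conditions, which hold in any causal NLE~\cite{RT24}. Both results therefore hold also for magnetic and dyonic black holes, at any fixed charges with finite self-energy.

\section{An example: radiating Born--Infeld black holes}

Consider Born--Infeld theory with maximal field strength $b$, for which~\cite{BI,HHK}
\be
h=b^2\Bigl(\sqrt{r^4+Q^2/b^2}-r^2\Bigr)\,,\qquad U_0=\frac16\sqrt{\frac b\pi}\,\Gamma\Bigl(\frac14\Bigr)^2|Q|^{3/2}\,.
\ee
For $Q\neq0$ and $r>0$ we have $h<b|Q|$, and so $W<\min(b|Q|r,\,U_0)$.

The condition on $\mu$ in Result 3 can now be checked without knowing the scalar field. On any interval of $\Sigma$ where $f>0$, the radius is monotonic, and \eqref{eq:mono} shows that $\mu$ does not increase as $r$ decreases. Since $r\to\infty$ at both ends, moving towards smaller $r$ always leads to a sphere with $f=0$. The infimum of $\mu$ is therefore attained on the compact set $\{f\leq0\}$, where $\mu\geq r/2-W$. Let $2M_0$ be the radius of the smallest sphere on $\Sigma$. We conclude that $\inf_\Sigma\mu>0$ whenever
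\be\label{eq:bound}
|Q|\leq\frac1{2b}\qquad\mbox{or}\qquad\frac{|Q|}{M_0}\leq\biggl(\frac{6}{\Gamma(1/4)^2}\sqrt{\frac{\pi}{bM_0}}\biggr)^{2/3}\,.
\ee
Under the first condition, {\em all} two-ended asymptotically flat data without anti-trapped spheres develop a Schwarzschild-like interior. The second condition is the bound of~\cite{HHK}, with the static mass replaced by the irreducible mass of the smallest initial sphere.

Such data can carry a field of any amplitude. Choose a throat radius $r_0>2W(r_0,Q)$ and any profile $\psi(r)$ compactly supported in $r>r_0$. At a moment of time symmetry the constraint is the linear equation
\be
\frac{\dd(rf)}{\dd r}=1-2h-fr^2\Bigl|\frac{\dd\psi}{\dd r}\Bigr|^2\,,\qquad f(r_0)=0\,.
\ee
Since $2h\leq2W(r_0,Q)/r_0<1$ for $r\geq r_0$, the solution has $f>0$ outside the throat. Reflecting it across the throat gives data to which Result 3 applies.

The thresholds cannot be lowered. The static solutions have $rf=r-2\mu-2W$, which equals $-2\mu$ at $r=0$ and has slope $1-2b|Q|$ there. For any $|Q|>1/2b$ and any sufficiently small negative $\mu$, there are thus two horizons, and the inner one is a smooth Cauchy horizon. These solutions satisfy all the other hypotheses of Results 1 and 3.

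\section{Conclusions}

We have shown that the excision of Cauchy horizons by finite self-energy holds for evolving black holes, with the same threshold $M>U_0$ as for static ones. Above it, the null boundary that Maxwell black holes retain under perturbation is absent, and a spacelike singularity reaches timelike infinity. Since the redshift operates throughout the late time interior, the proofs need neither upper nor lower bounds on the decay of radiative tails.

Several questions remain open. For charged matter our results concern the boundary near $i^+$. They do not exclude a Cauchy horizon emanating from a first singular point at the centre, which can occur even without charge~\cite{Chr94}, and they do not determine how much charge a black hole finally keeps. We have not treated the marginal case $\mu\to0$, nor extensions of regularity below $C^2$. Finally, spherical symmetry cannot simply be dropped: the Kerr metric solves every theory considered here, and its Cauchy horizon persists under vacuum perturbations~\cite{DL}.

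\appendix

\section{Proof of interior structure}\label{app:int}

We first determine where the spacetime can end. We then prove that $K$ stays positive, treating small radii and the region next to the horizon separately.

\subsection{Preliminaries}

Rescaling the integration variable gives $U_0=c_0|Q|^{3/2}$ for a constant $c_0$, and
\be\label{eq:scale}
W(r,aQ)=a^{3/2}W(r/\sqrt a,Q)\leq a^{3/2}W(r,Q)\qquad(a\geq1)\,.
\ee
Both $h$ and $W$ increase without bound with $|Q|$. Equation \eqref{eq:conc} at $r=1$ gives $H(\xi)\leq c_0|\xi|^{3/2}$, and convexity gives $|E|\leq H(2\xi)/|\xi|$. Hence
\be\label{eq:poly}
rh\leq c_0|Q|^{3/2}\,,\qquad r|E|\leq3c_0|Q|^{1/2}\,.
\ee

By \eqref{eq:ray}, $r$ is a concave function of the affine parameter along every radial null ray. In particular, $r_u<0$ persists along ingoing rays. Where it holds we define
\be
\kappa=-\frac{N}{4r_u}\,,\qquad Z=\frac{rD_u\psi}{r_u}\,,\qquad\Theta=rD_v\psi\,,\qquad\sigma=\kappa r\bigl(|V'|+|eE|\bigr)|\psi|\,,
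\ee
so that $r_v=\kappa f$. From now on $\partial_r=r_u^{-1}\partial_u$ is the derivative along ingoing rays, while $\partial_v$ is still taken at fixed $u$. The field equations give
\begin{gather}
\partial_rm=h+\tfrac12r^2V+\tfrac12f|Z|^2\,,\qquad\partial_vm=\bigl(h+\tfrac12r^2V\bigr)r_v+\frac{|\Theta|^2}{2\kappa}\,,\label{A:m}\\
\partial_r\ln\kappa=\frac{|Z|^2}{r}\,,\qquad\bigl|\partial_r|\psi|\bigr|\leq\frac{|Z|}{r}\,,\qquad|\partial_rQ|\leq|e|\,r|\psi||Z|\,,\label{A:rad}\\
\partial_r(r_v)=\partial_v\ln(-r_u)=\frac{2\kappa K}{r^2}\,,\label{A:red}\\
\bigl|\partial_r|\Theta|\bigr|\leq\frac{|r_v||Z|}{r}+\sigma\,,\qquad\partial_v|Z|\leq-\frac{2\kappa K}{r^2}|Z|+\frac{|\Theta|}{r}+\sigma\,.\label{A:wave}
\end{gather}
The damping term in the last inequality is the redshift, used in this form near event horizons in~\cite{DR,Daf05}. The letters $C$ and $c$ denote positive constants that may change from line to line.

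The Kretschmann scalar equals $R_{(2)}^2+8\nabla_a\nabla_br\,\nabla^a\nabla^br/r^2+16m^2/r^6$, where $R_{(2)}$ and $\nabla_a$ refer to the $(u,v)$ plane. The middle term is a positive multiple of $r_{uv}^2+(\nabla_u\nabla_ur)(\nabla_v\nabla_vr)$, which is nonnegative by \eqref{eq:ray}. Therefore
\be\label{eq:Kret}
R_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}\geq16m^2/r^6\,.
\ee

\subsection{Where the spacetime can end}\label{app:bdy}

The following is an NLE version of the extension principle of~\cite{Kom}.

\medskip\noindent
(i) {\em Let the solution be smooth on a rectangle $[u_a,u_b]\times[v_a,v_b]$ with its future corner removed. If $r_u<0$, $m\geq0$ and $\inf r>0$ there, then it extends smoothly to the corner.}
\medskip

All fields are bounded on the two past edges, and $r$ is bounded above because $r_u<0$. Let $L=\int|Z|^2\dd r/r\geq0$, taken along the ingoing ray between the edge $u=u_a$ and the point considered. By \eqref{A:rad} and the Cauchy--Schwarz inequality,
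\be
\kappa\leq Ce^{-L}\,,\qquad|\psi|\leq C(1+\sqrt L)\,,\qquad|Q|\leq C(1+L)\,.
\ee
So $\kappa$ times any polynomial in $|\psi|$ and $|Q|$ is bounded. With \eqref{eq:poly} and $m\geq0$, this gives $\sigma\leq C$ and $\kappa K\geq-C$. Equation \eqref{A:red} then implies
\be
r_v(u_b,v)-C\leq r_v(u,v)\leq r_v(u_a,v)+C\,.
\ee
On the edge $u=u_b$ the radius is bounded and $r_v$ changes sign at most once. Hence $a(v)=\max_u|r_v|$ is integrable on $[v_a,v_b)$. With $z(v)=\max_u|Z|$, the inequalities \eqref{A:wave} give $|\Theta|\leq C(1+az)$ and then
\be
z(v)\leq C+C\int_{v_a}^v(1+a)z\,\dd v'\,.
\ee
By Gr\"onwall's inequality $Z$ is bounded. Equations \eqref{A:m}--\eqref{A:wave} now bound, in turn, $\psi$, $Q$, $\ln\kappa$, $m$, $r_v$, $\Theta$, $\ln(-r_u)$ and $\ln N$. The angular Einstein equation expresses $\partial_u\partial_v\ln N$ through these quantities, so the first derivatives of $\ln N$ are bounded too. So is $A_u$ in the gauge $A_v=0$, where $|\partial_vA_u|=N|E|/2$. The system is semilinear with smooth coefficients, and standard local existence for the characteristic problem continues the solution to the corner.

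\medskip\noindent
(ii) {\em Suppose that $K>0$ in a region, and that $r_u<0$ or $r_v<0$ at each of its points. Then $r\to0$ on the future boundary of the spacetime at finite $(u,v)$ in that region, and no two points of this boundary are causally related.}
\medskip

By \eqref{eq:ray} and $r_{uv}<0$, each of the conditions $r_u<0$ and $r_v<0$ propagates to the causal future. The spacetime is an open past set in the $(u,v)$ plane. Call a boundary point $p$ a corner if a small rectangle with future vertex $p$ lies in the spacetime, apart from $p$ itself. Any other boundary point lies on a null boundary segment, whose earliest point is a corner.

Let $p=(u_p,v_p)$ be a corner. Exchanging $u$ and $v$ if necessary, we have $r_u<0$ near $p$. Since $m\geq K>0$, statement (i) shows that $\liminf r=0$ as $p$ is approached along $u=u_p$. So $r_v<0$ somewhere on this edge, and hence at a nearby point in the timelike past of $p$. All spheres near $p$ are therefore trapped, and monotonicity gives $r\to0$ at $p$.

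Suppose that a boundary segment $\{u_p\}\times[v_p,v']$ emanates from $p$, with $v'>v_p$. For $u$ slightly below $u_p$, the difference $r(u,v_p)-r(u,v')$ is positive, and it increases with $u$ because $r_{uv}<0$. This contradicts $r(u,v_p)\to0$. Segments in the other null direction are excluded in the same way. Every boundary point is thus a corner, which proves (ii).

\subsection{Small radii}\label{app:deep}

Near $r=0$ the scalar field and the charge need not remain small. The next statement shows that the mass always grows faster, whatever radiation crosses the ray.

\medskip\noindent
(iii) {\em Given $m_0,q>0$, there is an $r_*\in(0,m_0/2]$ with the following property. If an ingoing ray has $r_u<0$, $m\geq m_0$, $|Q|\leq q$ and $|\psi|\leq1$ at $r=r_*$, then $K\geq3m_0/4$ on the rest of the ray.}
\medskip

For $r\leq r_*$ define
\be
\bar m(r)=m(r_*)+\frac12\int_r^{r_*}|f||Z|^2\dd s\,,\qquad\ell(r)=\ln\frac{\bar m(r)}{m(r_*)}\,.
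\ee
Both grow as $r$ decreases. Consider the maximal interval below $r_*$ on which $m\geq\bar m/2$. There $\bar m\geq m_0\geq2r$, so $-f\geq\bar m/r-1\geq\bar m/2r$. Hence $-\partial_r\ell\geq|Z|^2/4r$, that is,
\be
\int_r^{r_*}\frac{|Z|^2}{s}\,\dd s\leq4\ell(r)\,.
\ee
Fix $r$ in the interval and write $\ell=\ell(r)$. For $r\leq s\leq r_*$, Eq.~\eqref{A:rad} and the Cauchy--Schwarz inequality give
\be
|\psi(s)|\leq1+2\sqrt{\ell\ln(r_*/s)}\,,\qquad|Q(s)|\leq q+Cr_*^2(1+\ell)\leq2q(1+\ell)\,.
\ee
Here $C$ depends only on the theory, and the last step holds for small $r_*$. Let $n$ be the degree of $V$. Integrating \eqref{A:m} with $f<0$, and using \eqref{eq:conc} and \eqref{eq:scale}, we find
\begin{align}
\bar m-K&=\int_r^{r_*}\bigl(h+\tfrac12s^2V\bigr)\dd s+rh+\tfrac12r^3V\nonumber\\
&\leq(1+\ell)^{3/2}\,W(r_*,2q)+Cr_*^3(1+\ell)^n\,.
\end{align}
Finiteness of the self-energy means that $W(r_*,2q)\to0$ as $r_*\to0$. We can therefore fix $r_*$ so that the right-hand side is at most $\frac14m_0\exp\ell\leq\bar m/4$ for all $\ell\geq0$. Then $m\geq K\geq3\bar m/4$. This improves on $m\geq\bar m/2$, so the interval is the whole remaining ray and (iii) follows.

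\subsection{From the horizon to small radii}

Assume \eqref{eq:hyp}. On $\HH$ the radius is positive and concave on an affine half-line, so $r_v\geq0$. For small $\epsilon$, Eq.~\eqref{eq:key} gives $K\geq\mu_0/2$. Since $\int N\dd v=\infty$, Eq.~\eqref{eq:ruv} forces $r_u<0$ at late times. Then $f\geq0$, so
\be
2\mu_0\leq2m\leq r\leq\bar r\qquad\mbox{on }\HH\,.
\ee
It follows that $W(2\mu_0,Q)\leq\bar r/2$, and hence $|Q|\leq q_0$ for a constant $q_0$. We fix $r_*$ by (iii), with $m_0=\mu_0/2$ and $q=q_0+1$. In the rest of this appendix, constants depend only on $\mu_0$, $\bar r$ and the theory.

Normalize $v$ by $\kappa=1$ on $\HH$. There $N=-4r_u$, and $\partial_v\ln N$ is bounded by \eqref{A:red}. Completeness therefore implies that $v$ has infinite range. By \eqref{A:m}, $m$ increases to a finite limit and $\int|\Theta|^2\dd v<\infty$. The function $f=r_v$ converges and is integrable, so $f\to0$. The second inequality in \eqref{A:wave} then gives $\limsup|Z|\leq C\epsilon$. Denoting horizon values by a subscript $\HH$, we can choose first $v_1$ large and then $u_1$ small so that
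\be\label{eq:start}
f_\HH\leq\epsilon\ \ (v\geq v_1)\,,\qquad\int_{v_1}^\infty|\Theta_\HH|^2\dd v\leq\epsilon^2\,,\qquad|Z|\leq C\epsilon\ \mbox{ and }\ r>r_*\ \mbox{ on }[0,u_1]\times\{v_1\}\,.
\ee

In the strip $0\leq u\leq u_1$, $v\geq v_1$ we have $r_u<0$. Let ${\cal R}$ be the part of the strip where $r\geq r_*$. By concavity of $r$ along outgoing rays, the past of any point of ${\cal R}$ within the strip is a compact rectangle contained in ${\cal R}$. We show by continuity in $v$ on these rectangles that
\be\label{eq:boot}
y\equiv e^{\lambda r}|Z|\leq\eta\,.
\ee
The constants $\lambda\geq1\geq\eta\geq\epsilon$ will be chosen in this order, and $C$ is independent of them.

Assume \eqref{eq:boot} up to some advanced time. Integrating \eqref{A:rad} inwards from $\HH$ gives, for small $\eta$,
\be\label{eq:b1}
\tfrac12\leq\kappa\leq1\,,\qquad|\psi|\leq\epsilon+\frac{C\eta}{\lambda}e^{-\lambda r}\leq 1\,,\qquad|Q-Q_\HH|\leq C\eta\leq 1\,.
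\ee
The first equation in \eqref{A:m} is linear in $m$ with bounded coefficients, so $m$ and $f$ are bounded. The same equation then gives $|m-m_s|\leq C\eta$, where $m_s(r)=\mu_\HH+W(r,Q_\HH)$ is the static mass function with the same horizon data. As in~\cite{HHK}, the function $r-2m_s$ is convex and negative at $r=0$. So $1-2m_s/r\leq f_\HH\leq\epsilon$ for $r\leq r_\HH$. Together with \eqref{eq:conc}, this yields
\be\label{eq:b2}
f\leq C\eta\,,\qquad m\geq K\geq\mu_0-C\eta\geq\mu_0/2\,.
\ee
The first inequality in \eqref{A:wave} gives $|\Theta|\leq|\Theta_\HH|+C\epsilon+C\eta e^{-\lambda r}/\lambda$. Inserting this in the second, we obtain
\be
\partial_vy\leq-\kappa\Bigl(\frac{2K}{r^2}-\lambda f\Bigr)y+\frac{C\eta}{\lambda}+Ce^{\lambda\bar r}\bigl(|\Theta_\HH|+\epsilon\bigr)\,.
\ee
If $\lambda\eta$ is small enough, \eqref{eq:b1} and \eqref{eq:b2} show that the first term is at most $-\mu_0y/4\bar r^2$. Integrating from $v_1$, and using \eqref{eq:start} with the Cauchy--Schwarz inequality, we find
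\be
y\leq\frac{C\eta}{\lambda}+Ce^{\lambda\bar r}\epsilon\,.
\ee
Choose $\lambda$ so that the first term is at most $\eta/4$. Next choose $\eta$ to meet the smallness conditions above, and finally $\epsilon$ so that the second term is at most $\eta/4$. Then $y\leq\eta/2$, which improves on \eqref{eq:boot}. Thus \eqref{eq:boot}--\eqref{eq:b2} hold throughout ${\cal R}$. Statement (iii) now applies to every ingoing ray that reaches $r_*$, and $K\geq\mu_0/4$ in the entire strip.

\subsection{Completion of the proof of Result 1}

Suppose that the ray $u=u_2\in(0,u_1)$ exists for all $v$. If it stays in ${\cal R}$, then so do all rays with $0\leq u\leq u_2$, and $\partial_v\ln(-r_u)\geq\mu_0/2\bar r^2$ on them by \eqref{A:red}. Then $r(0,v)-r(u_2,v)$ grows exponentially, which contradicts $r\leq\bar r$. So the ray enters $r<r_*$.

At $r=r_*$ we have $f\leq-3$ and $\kappa\geq1/2$, so $r_v\leq-1$. Since $r_{uv}<0$, the bound $r_v\leq-1$ holds at all points of the strip with $r\leq r_*$. The ray therefore cannot last for more than a further advanced time $r_*$, which is again a contradiction.

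Hence every ray with $0<u<u_1$ ends at finite $v$. By (ii) and \eqref{eq:Kret}, the endpoints form a spacelike singularity. They tend to $v=\infty$ as $u\to0$, because the spacetime contains a neighbourhood of each compact piece of $\HH$. If $e=0$ and $V=0$, then $\sigma=0$, $Q$ is constant, and no step needs a bound on $|\psi|$. This proves Result 1.

\section{Proof of global structure}\label{app:glob}

\subsection{The event horizon}\label{app:hor}

We begin by adapting an argument of Dafermos~\cite{DafT}. Let $u=u_0$, $v\geq v_0$ be an outgoing cone on which $r_u<0$, $r\to\infty$ and $m\leq M_B$. Then $r_u<0$ for all $u\geq u_0$, $v\geq v_0$. Let $u_H$ be the supremum of those $u$ whose outgoing rays reach $r=\infty$. Suppose that the sphere $(u_H,v_0)$ belongs to the spacetime and has $m>0$.

All rays with $u_0\leq u<u_H$ reach infinity, so $r_v>0$ on them. Thus $r_v\geq0$ in the exterior $\EE=[u_0,u_H]\times[v_0,\infty)$, and \eqref{A:m} gives
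\be\label{eq:flux}
r\geq r(u_H,v_0)\,,\qquad m(u_H,v_0)\leq m\leq M_B\,,\qquad\int f|Z|^2\dd r\leq2M_B\,,
\ee
where the integral is along any ingoing ray in $\EE$. By (i), the solution exists on all of $\EE$, including the event horizon $\HH=\{u=u_H\}$.

We claim that $r\leq2M_B$ on $\HH$. Otherwise there are $u'>u_H$, $v'$ and $r'>2M_B$ such that $r\geq r'$, $r_v>0$ and $m>0$ on $[u_0,u']\times\{v'\}$. As long as $r_v>0$ on the rays leaving this segment, we have $0<m\leq M_B$ and $f\geq1-2M_B/r'>0$. So $r_v>0$ persists, and the solution continues by (i). The flux bound in \eqref{eq:flux} holds there too, and with \eqref{A:rad} it gives $\kappa\geq c\,\kappa(u_0,v)$. Hence $r_v(u',v)\geq c\,r_v(u_0,v)$ and the ray $u'$ reaches infinity, contrary to the definition of $u_H$.

Now suppose, in addition, that $K\geq0$ on $\HH$ and that $Z$ is bounded on $\EE\cap\{r\leq r_1\}$ for some $r_1>2M_B$. The flux bound controls $\int|Z|^2\dd r/r$ over $r\geq r_1$, so
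\be\label{eq:kap}
\kappa\geq c\,\kappa(u_0,v)\geq c\,r_v(u_0,v)\qquad\mbox{on }\EE\,.
\ee
Since $-r_u$ is nondecreasing along $\HH$, the affine length $\int N\dd v=4\int\kappa|r_u|\dd v$ diverges. Under these two conditions, then, $\HH$ is complete.

\subsection{Proof of Result 2}

The ray through the marginally trapped sphere has $r_v\leq0$ and does not reach infinity. So $\HH$ meets the ingoing cone $v=v_0$ at or outside that sphere, where $m\geq r_T/2$. Appendix~\ref{app:hor} applies and gives
\be
r\geq r_T\,,\quad\tfrac12r_T\leq m\leq\tfrac12r_T+\delta\quad\mbox{on }\EE\,,\qquad r\leq r_T+2\delta\quad\mbox{on }\HH\,.
\ee
Set $r_1=r_T+4\delta<2r_T$. We write $o(1)$ for quantities that tend to zero with $\delta$, uniformly in $v$ and in the data.

From a point with $r=r_1$, follow the ingoing ray back to the cone $u=u_0$, and then follow that cone to infinity. Along this path $r$ increases, and \eqref{A:m} gives $\dd m/\dd r\geq h+\frac12fr^2|D\psi/\dd r|^2$ on both pieces. The total increase of $m$ is at most $\delta$, so
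\be
\Bigl(\int|D\psi|\Bigr)^2\leq2\delta\int_{r_1}^\infty\frac{\dd r}{r(r-r_T-2\delta)}\leq\frac{2\delta}{r_T}\ln\frac{r_1}{2\delta}=o(1)\,.
\ee
Hence $\psi=o(1)$ on the path. Its ingoing piece contains the interval $r_1\leq r\leq2r_T$, on which $Q$ varies by $o(1)$ according to \eqref{A:rad}. Since $\int h\,\dd r\leq\delta$ over that interval, the minimum of $|Q|$ there is $o(1)$. Thus $\psi$ and $Q$ are both $o(1)$ at $r=r_1$.

It remains to control the layer $\EE\cap\{r\leq r_1\}$, whose radial thickness is at most $4\delta$. Assume that $|Z|\leq B+2$ in the layer up to some advanced time. Then \eqref{A:rad} gives $\psi,Q=o(1)$ across it. For small $\delta$ we therefore have $\mu,K\geq r_T/4$ and $\sigma\leq\kappa K/r^2$. We also have
\be
\frac{|\Theta|}{r}\leq\frac{|\Theta|^2}{4\kappa K}+\frac{\kappa K}{r^2}\,.
\ee
Wherever $|Z|\geq1$, Eqs.~\eqref{A:wave} and \eqref{A:m} now give
\be
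\partial_v|Z|\leq\frac{|\Theta|^2}{4\kappa K}\leq\frac{2}{r_T}\,\partial_vm\,.
\ee
Outgoing rays traced backwards stay in the layer until $v=v_0$, where $|Z|\leq B$. Thus $|Z|\leq\max(B,1)+2\delta/r_T<B+2$, and by continuity these bounds hold for all $v$.

By Appendix~\ref{app:hor}, $\HH$ is complete. For small $\delta$ it satisfies \eqref{eq:hyp} with $\mu_0=r_T/4$ and $\bar r=2r_T$. This proves Result 2. All choices can be made uniformly for $r_T$ in a compact subset of $(0,\infty)$.

\subsection{Collapse of a thin pulse}\label{app:pulse}

We use a spherical version of Christodoulou's short pulse~\cite{Chr09}. Fix $M>0$, and let the spacetime be flat for $v\leq0$, with $r=v-u$. On the cone $u_0=-5M$ choose $\kappa=1$, $A_v=0$ and
\be
\psi=\sqrt\Delta\,\chi(v/\Delta)\,,\qquad\int|\chi'|^2=\frac{2}{25M}\,,
\ee
with $\chi$ smooth and supported in $(0,1)$. Integrating \eqref{A:m} and \eqref{eq:Q} along the cone gives $m=M+O(\Delta)$ and $Q=O(\Delta)$ for all $v\geq\Delta$. For small $\Delta$ the cone has no trapped spheres, and it carries nonzero charge if $e\int{\rm Im}(\bar\chi\chi')\neq0$.

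On $[-5M,-M]\times[0,\Delta]$, assume that $|Z|\leq1$ and $r\geq M/2$ up to some advanced time. The radial equations then bound $\psi$, $Q$, $\ln\kappa$, $m$ and $r_v$, and give $|\Theta|\leq|\Theta(u_0,v)|+C$. Integrating in $v$ yields $r\geq M-C\Delta$ and $|Z|\leq C\sqrt\Delta$, which improves both assumptions. Also $m\geq0$, since $m$ increases with $v$ while $r_v\geq0$, and exceeds $r/2$ once $r_v<0$. By (i), the solution exists on the whole rectangle.

On $v=\Delta$ we then have $\psi,Z=O(\sqrt\Delta)$ and $Q=O(\Delta)$, so $m=M+O(\Delta)$. The outermost marginally trapped sphere has $r_T=2M+O(\Delta)$, and $M_B-r_T/2=O(\Delta)$. Result 2 applies with $B=1$ once $\Delta$ is small.

\subsection{Proof of Result 3}

{\em The bare mass stays positive.} Let $\mu_0=\inf_\Sigma\mu$, and suppose that $\mu\leq\mu_1$ at some point, where $0<\mu_1<\mu_0$. In the compact past triangle of that point, choose a point $p$ with $\mu\leq\mu_1$ and with $u+v$ least. In the past of $p$ we have $K\geq\mu>0$, so $r_{uv}<0$. Each point of $\Sigma$ has $r_u\leq0$ or $r_v\leq0$. By \eqref{eq:ray} and $r_{uv}<0$, this inequality propagates and becomes strict in its timelike future. So $r_u<0$ or $r_v<0$ near $p$. By \eqref{eq:mono}, a slightly earlier point on one of the null rays through $p$ also has $\mu\leq\mu_1$, a contradiction.

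Therefore $K\geq\mu\geq\mu_0$ everywhere, and $r_u<0$ or $r_v<0$ at every point off $\Sigma$. By (ii) and \eqref{eq:Kret}, the whole future boundary at finite $(u,v)$ is a spacelike singularity.

{\em The horizons.} Choose $u_0$ so negative that $r\geq4\sup_\Sigma m$, $r_u<0$ and $r_v\geq1/4$ on the part of $\Sigma$ with $u\leq u_0$. We repeat the continuity argument of Appendix~\ref{app:hor}, with the ingoing rays now starting on $\Sigma$. It gives $m\leq\sup_\Sigma m$, $f\geq1/2$ and $r_v\geq c$ for $u\leq u_0$. So the cone $u=u_0$, $v\geq v_0=-u_0$ reaches infinity with bounded mass.

Rays of constant $u$ that start near the other end have $r_v<0$, so $u_H$ is finite. The ray $u=u_H$ has $r_v\geq0$ by continuity. It cannot reach $r=0$, so it exists for all $v$, and Appendix~\ref{app:hor} applies.

Since $\sigma=0$, we can complete the square in \eqref{A:wave}. Using $\partial_v\mu=|\Theta|^2/2\kappa$ and $K\geq\mu$, we get
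\be
\partial_v|Z|^2\leq\frac{2|Z||\Theta|}{r}-\frac{4\kappa K}{r^2}|Z|^2\leq\frac{|\Theta|^2}{4\kappa K}\leq\frac12\,\partial_v\ln\mu\,.
\ee
Thus $|Z|^2-\frac12\ln\mu$ never increases along outgoing rays, whatever the amplitude of the field. In $\EE$ we have $\mu_0\leq\mu\leq M_B$, so $Z$ is bounded there. Hence \eqref{eq:kap} holds, $\HH$ is complete, and Result 1 applies.

All outgoing rays with $u$ slightly above $u_H$ end at finite $v$. Since the spacetime is a past set, so do all rays with $u>u_H$. The same argument at the other end gives a second horizon $v=v_H$. The singularity therefore runs from $(u_H,\infty)$ to $(\infty,v_H)$, as claimed.

{\em Geodesics.} If $u$ and $v$ are both bounded along a future inextendible timelike geodesic, it ends on the singularity. Otherwise we may assume by symmetry that $v\to\infty$. The geodesic then stays in $u<u_H$, and after decreasing $u_0$ it eventually lies in $\EE$, where $r\geq2\mu_0$ and $0\leq f\leq1$.

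Let $J$ be its angular momentum, let a dot denote the derivative with respect to proper time, and set $X=r_v\dot v\geq0$ and $Y=-r_u\dot u>0$. The normalization $N\dot u\dot v=1+J^2/r^2$ gives $4XY=f(1+J^2/r^2)\geq fJ^2/r^2$. The geodesic equation, with \eqref{eq:ray} and \eqref{eq:ruv}, gives
\begin{align}
\dot X&=-r|\partial_v\psi|^2\dot v^2-\frac{K}{2r^2}\Bigl(1+\frac{J^2}{r^2}\Bigr)+\frac{fJ^2}{2r^3}\leq C\,,\\
\dot Y&=r|\partial_u\psi|^2\dot u^2+\frac{K}{2r^2}\Bigl(1+\frac{J^2}{r^2}\Bigr)-\frac{fJ^2}{2r^3}\geq-\frac{2XY}{r}\,.
\end{align}
On a finite interval of proper time, $X$ is therefore bounded and $Y$ is bounded away from zero. So $\kappa\dot v=(1+J^2/r^2)/4Y$ is bounded, and by \eqref{eq:kap} the function $r(u_0,v)$ stays bounded along the geodesic. But $r(u_0,v)\to\infty$ as $v\to\infty$, so the geodesic must be complete.

Finally, any future $C^2$ extension is entered by a timelike geodesic of finite length along which the curvature invariants stay bounded; see, e.g.,~\cite{DRe}. We have shown that no such geodesic exists. This proves Result 3.

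\end{document}
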